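\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[paper=a4paper,left=20mm,right=20mm,top=25mm,bottom=25mm]{geometry}
\usepackage{hyperref}

\let\emptyset\varnothing
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\EKP}{EKP}
\DeclareMathOperator{\ESP}{ESP}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{Theorem}[proposition]{Theorem}
\newtheorem{Lemma}[proposition]{Lemma}
\newtheorem{TheoremS}{Theorem}[section]
\newtheorem{LemmaS}[TheoremS]{Lemma}
\newtheorem*{TheoremN}{Theorem}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem*{Remark}{Remark}
\setlist[enumerate]{topsep=0em,itemsep=0em,parsep=0em,label=$(\alph*)$}

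\begin{document}

\title[The equal socle property for the Kronecker algebra]{An elementary approach to the equal socle property for the Kronecker algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cK_r$ be the generalized Kronecker algebra with $r\geq 3$ arrows. Bissinger proved that the modules with the equal $d$-socle property form a cone in each regular Auslander-Reiten component, that these cones differ by at most one ray as $d$ varies, and that the corresponding strata of $\modd\cK_r$ are wild. We give a short proof by linear algebra. The cones come from a dimension count for the shift functor. Wildness, in fact strict wildness, comes from one explicit formula that covers all strata.
\end{abstract}

\maketitle

\section*{Introduction}

Let $r\geq 3$ and let $E_r$ be an elementary abelian $p$-group of rank $r$. Over a field $k$ of characteristic $p$ there is no hope of classifying all $kE_r$-modules, so one looks at modules whose restrictions to small subalgebras behave uniformly. The equal kernels property of \cite{CFS11} and the socle conditions of \cite{CFP12} are of this kind.

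In \cite{Wor13} Worch carried the equal kernels property over to the generalized Kronecker algebra $\cK_r$, where it makes sense in every characteristic. She showed that the resulting category $\EKP$ meets each regular Auslander-Reiten component in a cone $(Q\to)$, the set of successors of a quasi-simple module $Q$. In \cite{Bis20} Bissinger extended $\EKP$ to a chain
\[\EKP=\ESP_1\subseteq\ESP_2\subseteq\cdots\subseteq\ESP_{r-1},\]
where $\ESP_d$ consists of the modules with the equal $d$-socle property. Put $\ESP_0:=\emptyset$ and $\Delta_d:=\ESP_d\setminus\ESP_{d-1}$. Our aim is a short proof of his main theorem, in which we also replace ``wild'' by ``strictly wild''.

\begin{TheoremN}
Suppose that $r\geq 3$, and fix a regular Auslander-Reiten component $\cC$ of $\cK_r$.
\begin{enumerate}
\item The categories $\Delta_1,\ldots,\Delta_{r-1}$ are strictly wild, and in particular wild.
\item If $1\leq d<r$, then $\ESP_d\cap\cC=(Q_d\to)$ for exactly one quasi-simple module $Q_d\in\cC$.
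\item At most one $d$ with $1<d<r$ satisfies $\Delta_d\cap\cC\neq\emptyset$. For such a $d$, the set $\Delta_d\cap\cC$ is the ray that starts in $Q_d$.
\end{enumerate}
\end{TheoremN}

The proof in \cite{Bis20} describes $\ESP_d$ homologically, by a family of test modules indexed by a Grassmannian. It then uses Kac's theorem, the theory of elementary modules \cite{KL96}, Kerner's asymptotic results on homomorphisms between regular modules \cite{Ker96}, inflation from smaller Kronecker quivers and Ringel's process of simplification \cite{Rin76}. We need none of these. Our only inputs are the shape of the regular components, which already enters the statement, and the formula $\tau\cong\sigma^2$ expressing the Auslander-Reiten translation by the shift functor $\sigma$.

To prove $(b)$ and $(c)$ we follow one integer along a $\tau$-orbit: the largest dimension of a space of arrows that kills a non-zero vector at the source vertex. Its values form a sequence
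\[\ldots,\ 0,\ 0,\ \ast,\ r-1,\ r-1,\ \ldots,\]
and both statements can be read off from this. For $(a)$ we let the arrows act on vector-valued polynomials by multiplication, and perturb one arrow by two arbitrary matrices.

Several of these ideas have predecessors. The shift functor was applied to closely related categories by Bissinger and Farnsteiner \cite[Theorem A]{BF24}. Bissinger \cite[2.9]{Bis24} characterized $\ESP_d$ by the absence of small cyclic submodules, which amounts to our Lemma \ref{Ann}$(a)$. Our Lemma \ref{Shift}$(c)$ is the easiest case of \cite[2.5]{Bis24}. We prove both in a few lines. Translating a submodule until it becomes too large is the principle behind Kerner's vanishing lemma, see \cite{Ker96}. We observe that it suffices to do this for indecomposable submodules of length two, the bristles of \cite{Rin16}, whose growth follows from a single inequality. The embedding used for $(a)$ is in the style of the classical matrix constructions of Brenner \cite{Bre74}, and is built on the polynomial model of the preprojective $\cK_2$-modules.

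\section{Preliminaries}

From now on $k$ is an algebraically closed field of any characteristic, $r\geq 3$, and modules are finite-dimensional. A $\cK_r$-module is a vector space $M=M_1\oplus M_2$ with linear maps $\gamma_1,\ldots,\gamma_r\colon M_1\to M_2$, which we extend by zero on $M_2$. Its dimension vector is $(\dim_k M_1,\dim_k M_2)$. For $\alpha\in k^r$ we write $x_\alpha:=\alpha_1\gamma_1+\cdots+\alpha_r\gamma_r$. The indecomposable projective modules $P_1,P_2$ have dimension vectors $(0,1),(1,r)$, and the indecomposable injective modules $I_1,I_2$ have dimension vectors $(1,0),(r,1)$.

An indecomposable module $X$ is regular if its $\tau$-orbit contains no projective and no injective module. Then all $\tau^nX$ with $n\in\ZZ$ are indecomposable and regular, and $X_1\neq 0$.

\begin{TheoremS}[{\cite{Rin78}, see also \cite{Ker96}}]\label{Ringel}
Every regular component $\cC$ has the form $\ZZ A_\infty$. Its quasi-simple modules form one infinite $\tau$-orbit. Each of them is the start of a ray of irreducible monomorphisms
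\[Y=Y[1]\subset Y[2]\subset Y[3]\subset\cdots\quad\text{with}\quad Y[l+1]/Y[l]\cong\tau^{-l}Y,\]
and $\cC$ is the disjoint union of these rays.
\end{TheoremS}

In this notation the cone of successors of $Y$ is $(Y\to)=\{(\tau^{-n}Y)[l]\mid n\geq 0,\ l\geq 1\}$. Different quasi-simple modules have different cones.

\begin{Definition}
The \textbf{shift} $\sigma M$ of a module $M$ is given by
\[(\sigma M)_1:=\Big\{(z_1,\ldots,z_r)\in (M_1)^r\ \Big|\ \sum_{j=1}^r\gamma_jz_j=0\Big\},\qquad (\sigma M)_2:=M_1,\]
where $\gamma_j$ acts as the $j$-th coordinate projection.
\end{Definition}

This is the reflection functor of \cite{BGP73}, followed by an exchange of the two vertices. The next fact is standard, see \cite{Gab80} or \cite[VII.5.8]{ASS06}. We recall why it holds.

\begin{LemmaS}\label{Tau}
If $M$ is indecomposable and regular, then $\tau M\cong\sigma^2M$.
\end{LemmaS}
\begin{proof}
The minimal projective resolution of $M$ is $0\to P_1\otimes(\sigma M)_1\to P_2\otimes M_1\to M\to 0$. Applying the Nakayama functor gives a map $I_2\otimes(\sigma M)_1\to I_1\otimes M_1$ with kernel $\tau M$. At vertex $1$ this is the map $((\sigma M)_1)^r\to M_1$, $(y_j)\mapsto\sum_j\gamma_jy_j$, and at vertex $2$ it is $(\sigma M)_1\to 0$. Its kernel is therefore $\sigma^2M$.
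\end{proof}

\section{Modules with the equal socle property}

\subsection{Annihilators}
Let $\Gr_{d,r}$ be the set of $d$-dimensional subspaces of $k^r$.

\begin{Definition}[{\cite{Bis20}}]
Let $1\leq d<r$. A module $M$ has the \textbf{equal $d$-socle property}, written $M\in\ESP_d$, if the space
\[\Soc_U(M):=\{z\in M\mid x_\alpha z=0\text{ for all }\alpha\in U\}\]
is the same for all $U\in\Gr_{d,r}$.
\end{Definition}

For $z\in M_1$ let $\ann(z):=\{\alpha\in k^r\mid x_\alpha z=0\}$, and put
\[a(M):=\max\{\dim_k\ann(z)\mid 0\neq z\in M_1\},\]
with $a(M):=0$ if $M_1=0$. If $a(M)=r$, then the simple injective module $I_1$ is a submodule of $M$, and hence a direct summand. Thus $a(M)<r$ for regular $M$.

\begin{Lemma}\label{Ann}
Let $M$ be a module and $1\leq d<r$.
\begin{enumerate}
\item Assume that $a(M)<r$. Then $M\in\ESP_d$ if and only if $a(M)<d$. Consequently, $M\in\Delta_d$ if and only if $a(M)=d-1$.
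\item Every submodule $N\subseteq M$ satisfies $a(N)\leq a(M)\leq\max\{a(N),a(M/N)\}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
$(a)$ If $a(M)<d$, then $\Soc_U(M)=M_2$ for all $U\in\Gr_{d,r}$. Otherwise some $z\in M_1$ satisfies $d\leq\dim_k\ann(z)<r$. Then $\ann(z)$ contains some but not all $U\in\Gr_{d,r}$, so $z$ lies in some but not all of the spaces $\Soc_U(M)$.

$(b)$ A vector $z\in N_1$ has the same annihilator in $N$ and in $M$. A vector $z\in M_1\setminus N_1$ has a non-zero image $\overline{z}$ in $M/N$, and $\ann(z)\subseteq\ann(\overline{z})$.
\end{proof}

\subsection{Annihilators along a $\tau$-orbit}
We write $\delta(M):=\dim_kM_1-\dim_kM_2$.

\begin{Lemma}\label{Shift}
The following statements hold for every module $M$.
\begin{enumerate}
\item If $N\subseteq M$ is a submodule, then so is $\sigma N\subseteq\sigma M$.
\item $\delta(\sigma M)\geq\delta(M)+\dim_kM_1$.
\item If $a(M)>0$, then $a(\sigma M)=r-1$.
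\end{enumerate}
\end{Lemma}
\begin{proof}
$(a)$ is clear from the definition of $\sigma$.

$(b)$ We have $\dim_k(\sigma M)_1\geq r\dim_kM_1-\dim_kM_2$. Hence $\delta(\sigma M)\geq\delta(M)+(r-2)\dim_kM_1$, and $r\geq 3$.

$(c)$ Let $x_\alpha z=0$ with $\alpha\neq0$ and $0\neq z\in M_1$. Then $y:=(\alpha_1z,\ldots,\alpha_rz)$ is a non-zero element of $(\sigma M)_1$. Since $x_\beta y=(\sum_j\beta_j\alpha_j)z$, its annihilator is a hyperplane. Moreover $a(\sigma M)<r$, as no non-zero tuple is killed by all coordinate projections.
\end{proof}

\begin{proposition}\label{Orbit}
The $\tau$-orbit of an indecomposable regular module $X$ contains a module $Q$ such that
\[a(\tau^{-n}Q)=0,\qquad a(Q)<r-1,\qquad a(\tau^nQ)=r-1\qquad\text{for all }n\geq 1.\]
\end{proposition}
\begin{proof}
Let $J:=\{n\in\ZZ\mid a(\tau^nX)=r-1\}$. Since $\tau\cong\sigma^2$, two applications of \ref{Shift}$(c)$ give
\begin{equation}\label{Jump}
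a(\tau^nX)>0\ \Longrightarrow\ n+1\in J.\tag{$\ast$}
\end{equation}

\emph{$J$ is not empty.} We have $(\tau^nX)_1\neq0$ for all $n$, so the integers $\delta(\tau^nX)$ increase strictly with $n$ by \ref{Shift}$(b)$. Hence $\delta(\tau^nX)>0$ for some $n$. Then $\gamma_1\colon(\tau^nX)_1\to(\tau^nX)_2$ is not injective, and \eqref{Jump} applies.

\emph{$J$ is bounded below.} Let $-n\in J$ with $n\geq0$. A vector of $(\tau^{-n}X)_1$ whose annihilator is a hyperplane generates a submodule $B\subseteq\tau^{-n}X$ of dimension vector $(1,1)$. Induction on $j\geq 0$, using \ref{Shift}$(b)$, shows that $\delta(\sigma^jB)\geq j$ and $(\sigma^jB)_1\neq0$. By \ref{Shift}$(a)$, the module $\sigma^{2n}B$ embeds into $\sigma^{2n}\tau^{-n}X\cong X$. Therefore
\[2n\leq\delta(\sigma^{2n}B)\leq\dim_kX_1.\]

So $J$ has a least element $s+1$. By \eqref{Jump}, $J$ consists of all $n>s$. If $n<s$, then $n+1\notin J$, and \eqref{Jump} gives $a(\tau^nX)=0$. Thus $Q:=\tau^sX$ is as required.
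\end{proof}

\subsection{Cones and rays}
The next result contains parts $(b)$ and $(c)$ of the Theorem.

\begin{Theorem}
For every regular component $\cC$ there are a quasi-simple module $Q\in\cC$ and a number $1\leq m<r$ with the following properties.
\begin{enumerate}
\item $\ESP_d\cap\cC=(\tau^{-1}Q\to)$ for $1\leq d<m$, and $\ESP_d\cap\cC=(Q\to)$ for $m\leq d<r$.
\item For $1<d<r$, the set $\Delta_d\cap\cC$ is the ray $\{Q[l]\mid l\geq1\}$ if $d=m$, and is empty otherwise.
\end{enumerate}
\end{Theorem}
\begin{proof}
Apply \ref{Orbit} to the $\tau$-orbit of quasi-simple modules in $\cC$ to obtain $Q$, and put $m:=a(Q)+1$. Let $Y\in\cC$ be quasi-simple. By \ref{Ringel}, the module $Y[l]$ contains $Y$ and is filtered by modules $\tau^{-j}Y$ with $j\geq0$. These satisfy $a(\tau^{-j}Y)\leq a(Y)$ by \ref{Orbit}, so \ref{Ann}$(b)$ yields $a(Y[l])=a(Y)$. Hence, for all $l\geq 1$,
\[a\big((\tau^nQ)[l]\big)=\begin{cases}0&\text{if }n<0,\\ m-1&\text{if }n=0,\\ r-1&\text{if }n>0.\end{cases}\]
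Both claims now follow from \ref{Ann}$(a)$.
\end{proof}

\section{Wild representation type}

\subsection{Modules of polynomials}
Let $R:=k\langle S,T\rangle$ be the free algebra on two generators. A full subcategory $\Delta\subseteq\modd\cK_r$ is \textbf{strictly wild} if some $k$-linear, exact and fully faithful functor $\modd R\to\modd\cK_r$ sends all non-zero modules into $\Delta$. Such a functor preserves indecomposability and reflects isomorphism classes, so $\Delta$ is then wild.

Fix $1\leq d<r$ and put $c:=r-d+1$, so that $2\leq c\leq r$. For $\alpha\in k^r$ let
\[p_\alpha:=\alpha_1+\alpha_2t+\cdots+\alpha_ct^{c-1}\in k[t].\]
Given an $R$-module $V$, we consider polynomials in $t$ with coefficients in $V$.

\begin{Definition}
The $\cK_r$-module $F(V)$ has the spaces
\[F(V)_1:=V\oplus Vt,\qquad F(V)_2:=V\oplus Vt\oplus\cdots\oplus Vt^c,\]
and the arrows act by
\[x_\alpha(u+vt):=p_\alpha\cdot(u+vt)+\alpha_3\big(Su+(Tu)t\big)\qquad(u,v\in V).\]
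For an $R$-linear map $g$, we let $F(g)$ apply $g$ to each coefficient.
\end{Definition}

Clearly $F\colon\modd R\to\modd\cK_r$ is a $k$-linear, exact and faithful functor.

\subsection{The strata are strictly wild}
It remains to prove the following statement, which gives part $(a)$ of the Theorem.

\begin{Theorem}
The functor $F$ is full, and $F(V)\in\Delta_d$ for every $V\neq0$.
\end{Theorem}
\begin{proof}
Let $h\colon F(V)\to F(V')$ be a homomorphism and $v\in V$. On both modules, $\gamma_1$ is the inclusion and $\gamma_2$ is multiplication by $t$. Let $h_1,h_2$ be the two components of $h$. From $\gamma_2v=\gamma_1(vt)$ we get $t\cdot h_1(v)=h_1(vt)$. The right-hand side has degree at most $1$, so $g(v):=h_1(v)$ lies in $V'$ and $h_1(vt)=g(v)t$. The relations $v=\gamma_1v$ and $vt^j=\gamma_j(vt)$ for $1\leq j\leq c$ now give $h_2(vt^j)=g(v)t^j$ for $0\leq j\leq c$. Thus $h$ applies $g$ to each coefficient, and so it commutes with multiplication by every $p_\alpha$. Since $h$ also commutes with $\gamma_3$, we obtain
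\[g(Su)+g(Tu)t=Sg(u)+(Tg(u))t\qquad\text{for all }u\in V.\]
Hence $g$ is $R$-linear and $h=F(g)$.

Now let $V\neq0$ and $W:=k^c\times\{0\}\subseteq k^r$. We claim that $x_\alpha f\neq0$ whenever $0\neq\alpha\in W$ and $0\neq f\in F(V)_1$. Indeed, $p_\alpha f\neq 0$, which settles the case $\alpha_3=0$. If $\alpha_3\neq0$, then $c\geq3$ and $p_\alpha f$ has degree at least $2$, whereas the second summand of $x_\alpha f$ has degree at most $1$. This proves the claim, so $\dim_k\ann(f)\leq r-c$. Equality holds for $f=vt$ with $v\neq0$, because $\ann(vt)=\{\alpha\mid p_\alpha=0\}$. Therefore $a(F(V))=r-c=d-1$, and $F(V)\in\Delta_d$ by \ref{Ann}$(a)$.
\end{proof}

\end{document}
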